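\documentclass{article}
\usepackage{amsmath}
\usepackage{latexsym}
\usepackage{amssymb}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{On the cohomology of the quantized Weyl algebras of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent The Hochschild cohomology of the $n$th quantized Weyl algebra is computed for every $n$, over every field, and for all values of the parameters with $q_i\ne1$, roots of unity included. A basis is indexed by a simple combinatorial rule. For independent $q_i$ the Poincar\'e polynomial is $(1+T+T^2)^n$. When the $q_i$ have order $N$ and the other parameters are $N$th roots of unity, the cohomology modulo torsion is the Gerstenhaber algebra of logarithmic polyvector fields on the center. Torsion is absent for $n=1$ but occurs for $n=2$.
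\end{abstract}

Let $k$ be any field and let $q_i,\lambda_{ij}$, $1\le i,j\le n$, be non-zero elements of $k$ with $\lambda_{ii}=\lambda_{ij}\lambda_{ji}=1$. The \emph{quantized Weyl algebra} $A$ of Maltsiniotis \cite{Maltsiniotis} has generators $x_1,y_1,\dots,x_n,y_n$ and relations
\begin{gather*}
y_iy_j=\lambda_{ij}y_jy_i,\qquad x_ix_j=q_i\lambda_{ij}x_jx_i\qquad(i<j),\\
x_iy_j=\lambda_{ji}y_jx_i,\qquad x_jy_i=q_i\lambda_{ij}y_ix_j\qquad(i<j),\\
x_jy_j-q_jy_jx_j=z_{j-1},\quad\text{where}\quad z_j=1+\sum_{i\le j}(q_i-1)y_ix_i,\quad z_0=1.
\end{gather*}
For $n=1$ this is the $q$-Weyl algebra $W_q=k\{x,y\}/(xy-qyx-1)$. We write $H^*(A)$ for the Hochschild cohomology $H^*(A,A)$.

Gerstenhaber and Giaquinto \cite{GG} determined $H^*(W_q)$ in characteristic zero, as a module over the center, by deformation theory. Rank one has been studied thoroughly. Solotar, Su\'arez-Alvarez and Vivas \cite{SSV} computed the homology and cohomology of quantum generalized Weyl algebras, and Liu and Ma \cite{LiuMa} found the products and brackets for the smooth ones when $q$ is generic. Less is known in higher rank. If all $q_i=1$ and the characteristic is zero then $H^*(A)=k$, by Richard's extension \cite{Richard} of a theorem of Sridharan \cite{Sridharan}. The center at roots of unity was found by Levitt and Yakimov \cite{LY}, and $H^1$ is known for a class of quantum nilpotent algebras \cite{LLO}. We know of no previous computation of all of $H^*(A)$ when $n\ge2$ and $q_i\neq1$.

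Our main result, Theorem \ref{main}, is that computation. It assumes only that no $q_i$ equals $1$, and it also gives the Hochschild homology, twisted by any diagonal automorphism. Theorems \ref{generic} and \ref{roots} add the products and brackets, for generic parameters and, modulo torsion, at a common root of unity. The case $n=1$ of Theorem \ref{roots} contains the final theorem of \cite{GG} and extends it to every characteristic.

The proof has two parts. The first replaces the Hochschild complex by a complex of differential forms on an arrangement of hyperplanes. It combines the covering of a graded algebra, cf.\ \cite{Lorenz}, with the exact sequence of a stratifying ideal, cf.\ \cite{KN}. Comparison with a crossed product was used in rank one by Kaygun \cite{Kaygun} to compute localized homology; here we must also recover what localization loses. The second part computes the homology of certain complexes of decreasing sequences. The simplest of these are the permutation complexes, which are known to be wedges of spheres up to homotopy \cite{PS}, \cite{CLM}.

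\section{Localization and duality}
Let $G=\Z^n$, with basis $e_1,\dots,e_n$, and grade $A$ by giving $y_i$ the \emph{weight} $e_i$ and $x_i$ the weight $-e_i$. The facts in this paragraph follow from the relations and the basis of ordered monomials, cf.\ \cite{Jordan}. The part of weight zero is the polynomial ring $R=k[h_1,\dots,h_n]$, where $h_i=y_ix_i$. For $f\in R$ one has $fy_i=y_i\sigma_i(f)$ and $x_if=\sigma_i(f)x_i$, where the $\sigma_i$ are the commuting automorphisms given by
$$\sigma_i(h_j)=h_j\ \ (j<i),\qquad \sigma_i(h_i)=q_ih_i+z_{i-1},\qquad \sigma_i(h_j)=q_ih_j\ \ (j>i).$$
Thus $\sigma_i$ multiplies $z_j$ by $q_i$ if $j\ge i$ and fixes it otherwise. The part $A_g$ of weight $g$ is a free $R$-module of rank one. It is generated by the product of the $y_i^{g_i}$ with $g_i>0$ and the $x_i^{-g_i}$ with $g_i<0$.

We work in one weight $m$ at a time. Having fixed $m$, set $w_i=y_i$ if $m_i\ge0$ and $w_i=x_i^{-1}$ if $m_i<0$. Then $fw_i=w_i\sigma_i(f)$ and $w_iw_j=\mu_{ij}w_jw_i$, where $\mu_{ii}=\mu_{ij}\mu_{ji}=1$ and, for $i<j$,
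\begin{equation}\label{mu}
\mu_{ij}=\lambda_{ij}\ \text{ if } m_j\ge0,\qquad \mu_{ij}=q_i\lambda_{ij}\ \text{ if } m_j<0 .
\end{equation}
Write $w^g=w_1^{g_1}\cdots w_n^{g_n}$, with inverse denoted $w^{-g}$, and put $v=w^m$. The crossed product $\tilde A=\bigoplus_g Rw^g$ is an Ore localization of $A$, and $A_m=\tilde A_m=Rv$.

For $\alpha\in(k^\times)^n$ let $A^\alpha$ be the bimodule $A$ with the right action of each element of weight $g$ multiplied by $\alpha^g=\prod\alpha_i^{g_i}$.

\begin{theorem}\label{duality} Let $\nu_i=q_i^{-(n+1-i)}$. Cap product with a fundamental class in $H_{2n}(A,A^\nu)$, of weight zero, is an isomorphism $H^p(A,M)\cong H_{2n-p}(A,A^\nu\otimes_AM)$ for every bimodule $M$. In particular $H^p(A)_m\cong H_{2n-p}(A,A^\nu)_m$.
\end{theorem}
\noindent\textsc{Proof}. Filter $A$ by giving $x_i$ and $y_i$ degree $i$. Then $\gr A$ is a quantum affine space: any two generators satisfy $uu'=c(u,u')u'u$ for a scalar $c(u,u')$. It has a Koszul bimodule resolution of length $2n$ \cite{Wambst}. Moreover $\Ext^*_{(\gr A)^e}(\gr A,(\gr A)^e)$ is concentrated in degree $2n$, where it is free on each side on one generator $\epsilon$ of weight zero, with $\epsilon u=\prod_{u'}c(u,u')\,u\epsilon$, cf.\ \cite{LWW}. Now $c(y_i,x_j)c(y_i,y_j)$ is $q_i^{-1}$ for $j\ge i$ and $1$ for $j<i$. So the product is $\nu_i$ for $u=y_i$, and similarly $\nu_i^{-1}$ for $u=x_i$.

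The Koszul resolution lifts to a filtered, $G$-graded resolution of $A$ by free bimodules of finite rank. (In particular $H^*(A)$ is the direct sum of its weight spaces.) Dualizing shows that $\Ext^*_{A^e}(A,A^e)$ is also concentrated in degree $2n$, and is free on each side on a lift $\epsilon$ of weight zero. Hence $\epsilon y_i=fy_i\epsilon$ with $f\in R$, and comparison of leading terms gives $f=\nu_i$. The same applies to $x_i$, so this bimodule is $A^\nu$. For an algebra with such a resolution and such an $\Ext$, the assertion is Van den Bergh's duality theorem \cite{VdB}, in the form given in \cite{Lambre}. $\Box$

\section{Reduction to differential forms}
In this section the $q_i$ are arbitrary. Fix $m$ and $\alpha$ and let $I=\{i:m_i=0\}$. For $J\subseteq I$ let $R_J=R/(h_j:j\in J)$, and let $\Omega_J$ be its algebra of differential forms. For $i\notin J$ define
$$\theta_i=\alpha_i\prod_j\mu_{ij}^{-m_j}\cdot\sigma_i:\Omega_J\to\Omega_J .$$
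Let $\rho_i:\Omega_J\to\Omega_{J\cup\{i\}}$ be restriction to $h_i=0$ if $i\in I$, and put $\rho_i=0$ if $i\notin I$. Let $\xi$ be the vector field with $\xi(h_j)=\sigma^{-m}(h_j)-h_j$ for all $j$. It is tangent to the hyperplanes $h_i=0$, $i\in I$. With exterior variables $\eta_i$ of degree one, and with $\iota$ denoting contraction, set
$$K=\bigoplus_{J\subseteq I}\Lambda(\eta_i:i\notin J)\otimes\Omega_J,\qquad
\partial=\pm\iota_\xi+\sum_{i\notin J}\frac{\partial}{\partial\eta_i}\otimes(\theta_i-1-\rho_i),$$
the sign being the usual one for a double complex. The summand with $J=\emptyset$ is a quotient complex $K_\emptyset$.

We filter $K$ by polynomial degree, counting each $h_i$ and $dh_i$ as $1$. We filter the Hochschild chains of weight $m$ by putting in the $L$th term those of total degree at most $\sum|m_i|+2L$ in the $x_i$ and $y_i$.

\begin{theorem}\label{forms} There is an isomorphism $H_*(A,A^\alpha)_m\cong H_*(K)$ which identifies the induced filtrations. Likewise $H_*(\tilde A,\tilde A^\alpha)_m\cong H_*(K_\emptyset)$, and the map given by localization is induced by the projection $K\to K_\emptyset$.
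\end{theorem}
\noindent\textsc{Proof}. \emph{The covering.} Put $h_{i,r}=\sigma_i^{-r}(h_i)$. This is a non-zero multiple of $h_i$ plus an affine function of $h_1,\dots,h_{i-1}$. Hence any family of these with distinct indices $i$ is part of an affine coordinate system. For $j\neq i$, $\sigma_j$ multiplies $h_{i,r}$ by a scalar.

Attach $h_{i,r}$ to the \emph{wall} in $G$ between $g_i=r$ and $g_i=r+1$. Crossing this wall is called \emph{adverse} if it is done downward when $m_i\ge0$, or upward when $m_i<0$. The ideal $\fa_{gg'}=w^gA_{g'-g}w^{-g'}$ of $R$ is generated by the product of the $h_{i,r}$ over the walls crossed adversely on a shortest path from $g$ to $g'$. Therefore $\fa_{g,g+m}=R$, and
\begin{equation}\label{between}
\fa_{gg''}=\fa_{gg'}\fa_{g'g''}\quad\text{if $g'$ lies between $g$ and $g''$ in every coordinate.}
\end{equation}
Put $M_{gg'}=w^gA_{g'+m-g}w^{-g'}=\fa_{g,g'+m}v$.

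Let $C$ be the weight $m$ part of the Hochschild complex $C_*(A,A^\alpha)$. Make $\cC=k[G]\otimes C$ a complex by letting the zeroth face of $g_0\otimes a_0\otimes\dots\otimes a_p$ translate $g_0$ by the weight of $a_1$. It is a complex of free $k[G]$-modules whose coinvariants are $C$. To such an element, with homogeneous $a_l$, associate the \emph{walk} $g_0,\dots,g_p$ in which $g_l-g_{l-1}$ is the weight of $a_l$, and the chain
$$\omega=\alpha^{-g_0}\,w^{g_p}a_0w^{-g_0}\otimes w^{g_0}a_1w^{-g_1}\otimes\dots\otimes w^{g_{p-1}}a_pw^{-g_p}\in C_p(R,Rv).$$
This identifies $\cC_p$ with the sum over all walks of $M_{g_pg_0}\otimes\fa_{g_0g_1}\otimes\dots\otimes\fa_{g_{p-1}g_p}$, with the ordinary faces. Translation by $e_i$ changes $\omega$ to $\theta_i^{-1}\omega$, where $\theta_i$ now denotes $\alpha_i$ times the conjugation $a\mapsto w_i^{-1}aw_i$ applied in every factor.

\smallskip
\emph{A cellular model.} In each direction $i$ take vertices $\langle r\rangle$ of degree $0$, edges $\langle r,r+1\rangle$ of degree $1$ and, only when $i\in I$, walls $|r|$ of degree $0$. Set
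$$\partial\langle r,r+1\rangle=\langle r+1\rangle-\langle r\rangle-|r|,$$
omitting the last term when $i\notin I$. A \emph{cell} $\kappa$ is a product of $n$ such factors, one for each direction. Let $R_\kappa$ be the quotient of $R$ by the $h_{i,r}$ attached to the walls among these factors. As $\sigma^m$ rescales these $h_{i,r}$, $R_\kappa v$ is an $R_\kappa$-bimodule. Using the quotient maps on coefficients we get a double complex
$$\cX=\bigoplus_\kappa\kappa\otimes C_*(R_\kappa,R_\kappa v).$$
It is free over $k[G]$, with $e_i$ translating cells and acting by $\theta_i^{-1}$ on coefficients. Let $\cV$ be its zeroth homology in the direction of the cells.

Regard $g_0$ as a product of vertices, and let $\tau:\cC\to\cV$ send a walk with chain $\omega$ to the class of $g_0\otimes\omega$. This is $G$-linear, and it is a chain map for the following reason. Only the zeroth face moves the base point, from $g_0$ to $g_1$. Consider a wall between these in a direction $i\in I$. The $i$th coordinates of $g_0,\dots,g_p,g_0+m$ form a closed walk, which must cross that wall adversely. So $\omega$ and its faces vanish modulo $h_{i,r}$. The relations in $\cV$ therefore allow $g_1$ to be replaced by $g_0$.

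\smallskip
\emph{The maps $\cC\to\cV\leftarrow\cX$ are quasi-isomorphisms.} It suffices to prove this for the complexes $\cC_\Pi,\cV_\Pi,\cX_\Pi$ formed from the walks and cells in a finite box $\Pi\subset G$. We use induction on the size of $\Pi$, proving also that $\cX_\Pi$ has no cellular homology in positive degrees. For the sake of the induction we allow $R$ to be replaced by any $R_\kappa$, provided that $\Pi$ has only one layer in the directions of the walls of $\kappa$. The generators of the ideals which occur remain non-zero in the domain $R_\kappa$. If $\Pi$ is a point then all three complexes are $C_*(R,Rv)$, since $\fa_{g,g+m}=R$.

Otherwise choose a direction $i$ in which $\Pi$ has more than one layer. Write $\Pi=\Pi'\sqcup\Pi''$, where $\Pi''$ is the top layer if $m_i\le0$ and the bottom layer if $m_i>0$. Let $h$ be the element attached to the wall between them. In $\cX_\Pi/\cX_{\Pi'}$ the last edge in direction $i$ cancels the last vertex. What remains is zero if $m_i\ne0$, and is the complex $\bar\cX$ formed from $\Pi''$ and $R/(h)$ if $m_i=0$. By induction $\cX_\Pi$ has no higher cellular homology, and $\cV_{\Pi'}$ is a subcomplex of $\cV_\Pi$ with quotient $0$ or $\bar\cV$, respectively.

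If $m_i=0$, the map induced by $\tau$ on the quotients factors through the corresponding complex $\bar\cC$, because a walk meeting both $\Pi'$ and $\Pi''$ has $\omega\equiv0$ modulo $h$. Put $\bar\cC=0$ if $m_i\ne0$. By the five lemma it remains to show that $\cC_\Pi/\cC_{\Pi'}\to\bar\cC$ is a quasi-isomorphism.

Consider the matrix algebra $\Gamma=(\fa_{gg'})_{g,g'\in\Pi}$ and its bimodule $M=(M_{gg'})$. Then $\cC_\Pi$ is the Hochschild complex of $M$ relative to the diagonal idempotents $\varepsilon_g$. Put $\varepsilon=\sum_{g\in\Pi'}\varepsilon_g$ and $\bar\Gamma=\Gamma/\Gamma\varepsilon\Gamma$. If $g\in\Pi''$ has neighbor $g^*\in\Pi'$, then (\ref{between}) gives $\varepsilon_g\Gamma\varepsilon\cong\varepsilon_{g^*}\Gamma\varepsilon$. Hence $\Gamma\varepsilon$ is projective over $\varepsilon\Gamma\varepsilon$. Also $\Gamma\varepsilon\otimes_{\varepsilon\Gamma\varepsilon}\varepsilon\Gamma\to\Gamma$ is injective, being in row $g$ the multiplication of $\varepsilon_{g^*}\Gamma$ by a generator of $\fa_{gg^*}$. Its cokernel is $\bar\Gamma=(\fa_{gg'}/h\fa_{gg'})_{g,g'\in\Pi''}$. Thus
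\begin{equation}\label{strat}
\Gamma\varepsilon\otimes^{L}_{\varepsilon\Gamma\varepsilon}\varepsilon\Gamma\cong\Gamma\varepsilon\Gamma .
\end{equation}
It follows that the walks in $\Pi'$ span a subcomplex of the relative bar resolution of $\Gamma$ which resolves $\Gamma\varepsilon\Gamma$. The quotient is a projective $\Gamma^e$-resolution of $\bar\Gamma$. So $\cC_\Pi/\cC_{\Pi'}$ computes $M\otimes^L_{\Gamma^e}\bar\Gamma$.

By (\ref{between}) again, the column $M\varepsilon_{g'}$ is isomorphic to $\Gamma\varepsilon_{g''}$, where $g''$ is the point of $\Pi$ nearest to $g'+m$. If $m_i\ne0$ then $g''\in\Pi'$, by the choice of $\Pi''$. If $m_i=0$ then $g''\in\Pi'$ exactly when $g'\in\Pi'$. Hence $\bar\Gamma\otimes^L_\Gamma M=\bar M$, where $\bar M=0$ in the first case and $\bar M=(M_{gg'}/hM_{gg'})_{g,g'\in\Pi''}$ in the second. Since $\bar M\varepsilon=0$, (\ref{strat}) gives $\bar M\otimes^L_\Gamma\bar\Gamma=\bar M$. Therefore $M\otimes^L_{\Gamma^e}\bar\Gamma^e=\bar M$, and the change of rings map $M\otimes^L_{\Gamma^e}\bar\Gamma\to\bar M\otimes^L_{\bar\Gamma^e}\bar\Gamma$ is an isomorphism. This is the map in question, so the induction is complete.

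\smallskip
\emph{Passage to forms.} Both $\cC$ and $\cX$ are free over $k[G]$ and bounded below. They are therefore homotopy equivalent, and so are their coinvariants. Every cell is a translate of exactly one whose factors are among $\langle0\rangle$, $\eta_i=\langle0,1\rangle$ and $|0|$. The coinvariants of $\cX$ are thus given by the formula for $K$, with $C_*(R_J,R_Jv)$ in place of $(\Omega_J,\iota_\xi)$.

Pass to normalized chains. In any characteristic, antisymmetrization in the coordinates is a quasi-isomorphism from the Koszul complex of a bimodule over a polynomial ring to its normalized Hochschild complex. It commutes with affine changes of coordinates and with restriction to affine subspaces. The Koszul complex of $R_Jv$ is $(\Omega_J,\iota_\xi)$, which gives the first isomorphism.

For $\tilde A$ all the $\fa_{gg'}$ equal $R$, and the same proof applies with the walls omitted. This gives the last assertion. For the filtrations, replace $z_0=1$ by a central variable $\zeta$ of degree $2$ and take $k[\zeta]$ as ground ring. All the algebras and bimodules above are free over it, so the proof is unchanged. Every map is now homogeneous, the $x_i$ and $y_i$ having degree $1$. The homogeneous components of the new complexes are the terms of the filtrations of the old ones. $\Box$

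\medskip
For example, let all $q_i=1$ in characteristic zero. If $m\ne0$ then $\xi$ is a non-zero constant field and $K$ is exact. If $m=0$ and $\alpha=\nu=1$ then $K$ is a tensor product of $n$ complexes, each with the single homology class $\eta_i\,dh_i$. This recovers the theorems of Sridharan and Richard.

\section{Staircases in a rectangle}\label{stairs}
Let $S_1,\dots,S_n$ be sets of non-negative integers. A \emph{point} is a pair $(j,r)$ with $r\in S_j$; it lies in column $j$ and row $r$. A \emph{staircase} is a sequence of points, possibly empty, whose columns strictly increase and whose rows weakly decrease.

Fix $0\le a<b\le n+1$ and $\infty\ge s\ge t\ge0$, with $t$ finite. We define a complex $\cD(a,s;b,t)$. A basis element is a staircase in the columns $a<j<b$ and rows $t\le r\le s$, together with a set of \emph{marked} rows. A marked row must meet the staircase and satisfy $t<r<s$. The degree is the number of points plus the number of marks. The boundary is the alternating sum of the deletions of one point, omitting those which leave a marked row empty.

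The homology is described by a rule for moving an interval $(c,d]$, where $a\le c<d\le b$, across a row $r$. Let $P_r=\{j:a<j<b,\ r\in S_j\}$. For an integer $j$ let $j'$ be the largest element of $P_r$ less than $j$, or $a$ if there is none. If $P_r$ does not meet $[c,d)$, the interval is unchanged, at no cost. Otherwise it is replaced by any one of
\begin{equation}\label{rule}
\begin{array}{ll}
(d',d]&\text{at cost }0,\\
(c',c]&\text{at cost }1,\text{ allowed if }c>a,\\
(c',d']&\text{at cost }2,\text{ allowed if }t<r<s.
\end{array}
\end{equation}
A \emph{history} is a way of moving $(a,b]$ across the rows $t,t+1,\dots,s$ in turn so as to finish with an interval whose left end is $a$. When $s=\infty$ this means that the interval is eventually constant, with left end $a$. In that case the \emph{height} of the history is the least $L\ge t$ such that no change occurs above row $L$.

\begin{theorem}\label{histories} The homology of $\cD(a,s;b,t)$ has a basis indexed by the histories, the degree being the total cost. If $s=\infty$, those of height at most $L$ index a basis for the classes of cycles lying in the rows $r\le L$.
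\end{theorem}
\noindent\textsc{Proof}. We admit the rows one at a time, from the bottom. At a given stage let $M(j)$, $a<j\le b$, be the subcomplex which uses only the admitted rows and the columns $\ge j$. The inclusions give a diagram
$$M:\quad M(b)\to M(b-1)\to\dots\to M(a+1).$$
Let $(c,d]$ also denote the diagram which is $k$ for $c<j\le d$, with identity maps, and is zero elsewhere. Representations of a linear quiver form a hereditary category whose indecomposables are these intervals. So $M$ is quasi-isomorphic to a direct sum of shifted intervals. Initially $M=(a,b]$.

Now admit row $r$. Let $p(j)$ be the least element of $P_r$ which is $\ge j$. Put $M^\sharp(j)=M(p(j)+1)$, or $0$ if there is no such element. There is a natural map $M^\sharp\to M$. The staircases in which row $r$ is unmarked span
$$M^+(j)=M(j)\oplus\bigoplus_{\emptyset\ne B\subseteq P_r\cap[j,b)}[B]\otimes M(\max B+1).$$
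Map this to the cone of $M^\sharp(j)\to M(j)$ as follows: use the identity on $M(j)$, the inclusion $M(p+1)\subseteq M^\sharp(j)$ when $B=\{p\}$, and zero when $B$ has more than one element. This is a chain map, natural in $j$. The subcomplex given by $M(j)$ and $B=\{p(j)\}$ maps isomorphically onto the cone. The quotient by this subcomplex is exact, as one sees by filtering by $\max B$ and pairing the sets $B$ which differ only by $p(j)$. The staircases in which row $r$ is marked span a copy of $M^+/M$, raised one degree. The new diagram is therefore quasi-isomorphic to
$$\operatorname{Cone}(M^\sharp\to M)\oplus M^\sharp[2],$$
the second summand being present only when the row may be marked.

This construction is additive and preserves quasi-isomorphisms, so we may evaluate it on $M=(c,d]$. Then $M^\sharp(j)\ne0$ exactly when $c\le p(j)<d$, that is, $M^\sharp=(c',d']$. This is zero if $P_r$ does not meet $[c,d)$. Otherwise $M^\sharp\to M$ has cokernel $(d',d]$ and kernel $(c',c]$, the latter being zero if $c=a$. This is the rule (\ref{rule}). The intervals which are non-zero at $a+1$ are those with left end $a$, which proves the theorem for finite $s$.

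For $s=\infty$ take the direct limit. On the homology of a summand $(a,d]$ at $a+1$, the inclusion into the next stage is an isomorphism if $P_r$ does not meet $[a,d)$. Otherwise it is zero, since the cokernel $(d',d]$ then has $d'>a$. Thus the basis elements which survive are those which never change again, and they remain independent. $\Box$

\medskip
Let $B(a,s;b,t)$ be the sum over all histories of $T^{\text{cost}}$ if $s$ is finite, and of $T^{\text{cost}}U^{\text{height}}$ if $s=\infty$.

\section{The quantized Weyl algebra}
From now on no $q_i$ equals $1$. Then $h_i=(z_i-z_{i-1})/(q_i-1)$ and $R=k[z_1,\dots,z_n]$. With $\mu_{ij}$ as in (\ref{mu}), put
$$Q_j=q_1^{m_1}\cdots q_j^{m_j},\qquad S_i=\Big\{t\in\Z_{\ge0}:\ \alpha_iq_i^{\,t}=\prod_j\mu_{ij}^{m_j}\Big\}.$$
Each $S_i$ has at most one element unless $q_i$ is a root of unity, in which case it is empty or an arithmetic progression.

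Border a staircase $F=((a_1,t_1),\dots,(a_l,t_l))$ by $(a_0,t_0)=(0,\infty)$ and $(a_{l+1},t_{l+1})=(n+1,0)$. Call $F$ a \emph{frame} if it meets every column $i$ with $m_i\ne0$, and if $t_r=t_{r+1}$ whenever $1\le r\le l$ and $Q_{a_r}\ne1$. Let $e(F)$ be the number of non-zero $m_i$ plus the number of distinct positive values among $t_1,\dots,t_l$.

\begin{theorem}\label{main} Let $k$ be any field and suppose that no $q_i$ equals $1$. Then $H_*(A,A^\alpha)_m$ is the homology of
\begin{equation}\label{decomp}
\bigoplus_{\text{\rm frames }F}\Lambda(k^{e(F)})\otimes\bigotimes_{r=0}^{l}\cD(a_r,t_r;a_{r+1},t_{r+1}),
\end{equation}
where the exterior algebra has generators of degree one and zero boundary. For the filtration of Theorem \ref{forms},
$$\sum_{p,L}\dim\gr_LH_p(A,A^\alpha)_m\,T^pU^L=\sum_F(1+T)^{e(F)}\prod_{r=0}^lB(a_r,t_r;a_{r+1},t_{r+1}).$$
The same formulas give $H^{2n-p}(A)_m$ when $\alpha_i=q_i^{-(n+1-i)}$.
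\end{theorem}
\noindent\textsc{Proof}. We shrink $K$ twice. In $R_J$ one has $z_j=z_{j-1}$ for $j\in J$, and the other $z_j$ are coordinates. In these, $\xi=\sum(Q_j^{-1}-1)z_j\partial/\partial z_j$. Hence $(\Omega_J,\iota_\xi)$ is a tensor product of complexes in one variable. A factor has zero boundary if $Q_j=1$ and has homology $k$ otherwise. We may therefore replace $\Omega_J$ by the subalgebra generated by the $z_j$ and $dz_j$ with $Q_j=1$, on which $\iota_\xi$ vanishes. The $\rho_i$ respect these subalgebras, because $Q_i=Q_{i-1}$ for $i\in I$, where $Q_0=1$.

Put $u_j=z_j/z_{j-1}$, so that $\rho_i$ sets $u_i=1$. In a monomial $u^t=\prod_{j\notin J}u_j^{t_j}$ the exponent of $z_j$ is the drop from $t_j$ to the next term, the last term being followed by $0$. So $u^t$ lies in our subalgebra exactly when the $t_j$ are non-negative, weakly decrease, and drop after $j$ only if $Q_j=1$. For each positive value $r$ taken by $t$ put $\delta_r=\sum_{t_j=r}d\log u_j$. The $\delta_r$ span the same space as the $d\log z_j$ for those $z_j$ which divide $u^t$. A basis of the subalgebra is therefore given by the products of a $u^t$ with a set of distinct $\delta_r$. Call those rows $r$ marked. Then $\rho_i$ deletes $(i,t_i)$, giving zero if this empties a marked row. The polynomial degree of the form is the largest $t_j$.

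On such a form $\theta_i$ is multiplication by $\alpha_iq_i^{t_i}\prod_j\mu_{ij}^{-m_j}$, which is $1$ exactly when $t_i\in S_i$. The elements with $t_i\in S_i$ for all $i\notin J$ span a subcomplex $K'$. Filter the quotient by the size of $J$. The associated graded complex is a sum of Koszul complexes on scalars which are not all zero, so the quotient is exact. Both replacements are also quasi-isomorphisms on each term of the filtration by polynomial degree.

A basis element of $K'$ is a marked staircase in which each point $(i,t_i)$ does or does not carry $\eta_i$. The boundary deletes those points which carry $\eta_i$ and have $m_i=0$. The other points are never deleted, and they form a staircase $F$ meeting every column with $m_i\ne0$. Since $Q_j$ is constant for $a_r\le j<a_{r+1}$, and is $1$ for $j<a_1$, the condition on drops says precisely that $F$ is a frame.

Fix $F$. The boundary does not affect the choice of the $\eta_i$ with $m_i\ne0$, or of the marks on the positive rows met by $F$. These choices give $\Lambda(k^{e(F)})$. The remaining points and marks are chosen independently in the rectangles between consecutive points of the bordered frame. Thus $K'$ is (\ref{decomp}), and its filtration is that of the factor $r=0$ by rows. Now apply Theorems \ref{duality}, \ref{forms} and \ref{histories}. $\Box$

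\medskip
Take, for instance, the cohomology of $W_q$ in weight zero, with $q$ of order $N$. Here $S_1=\{1,N+1,2N+1,\dots\}$. Each frame with one point $(1,t)$ contributes $(1+T)U^t$. For the empty frame we start with $(0,2]$. At row $1$ it either becomes $(0,1]$ at cost $2$, or becomes $(1,2]$, which can become $(0,1]$ at any later row of $S_1$ at cost $1$ or $2$. The total is
$$(1+T+T^2)U+(1+T)^2(U^{N+1}+U^{2N+1}+\cdots),$$
in agreement with \cite{GG}. Henceforth $\alpha=\nu$.

\begin{corollary}\label{det} $H^*(A)_m=0$ unless $Q_1Q_2\cdots Q_n=1$.
\end{corollary}
\noindent\textsc{Proof}. Suppose that there is a frame. Summation by parts gives
$$\prod_{r=1}^l q_{a_r}^{m_{a_r}t_r}=\prod_{r=1}^l Q_{a_r}^{t_r-t_{r+1}}=1.$$
By the definition of the $S_i$, the left side is $\prod_iq_i^{(n+1-i)m_i}\prod_{i,j}\mu_{ij}^{m_im_j}$. The first of these products is $Q_1\cdots Q_n$ and the second is $1$. $\Box$

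\medskip
The combinatorics in Theorem \ref{main} cannot be avoided. Let $\pi$ be any permutation of $1,\dots,n-2$, and let all $q_i$ equal one $q$ which is not a root of unity. Take $\lambda_{in}=1$ for all $i$, $\lambda_{i,n-1}=q^{\pi(i)+i+1-n}$ for $i\le n-2$, and $m=e_{n-1}-2e_n$. Then $S_i=\{\pi(i)\}$ for $i\le n-2$, and $S_{n-1}=S_n=\{0\}$. The frame $((n-1,0),(n,0))$ shows that $H^*(A)_m$ contains, after regrading, the reduced homology of the simplicial complex of decreasing subsequences of $\pi$.

\section{Generic parameters}
Inverting the $z_j$ in $\tilde A$ gives a quantum torus $\hat A$ on the $w_i$ and $z_j$. Let $E_i$ and $D_j$ be the derivations which multiply a monomial by its exponent of $w_i$ and of $z_j$, respectively. Thus $E_i$ is the derivation of $A$ given by the $i$th weight. As $\hat A$ is a twisted group algebra of $\Z^{2n}$, its cohomology ring is that of $\Z^{2n}$ acting on $\hat A$ by conjugation. Non-trivial characters contribute nothing, so
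\begin{equation}\label{torus}
H^*(\hat A)=H^0(\hat A)\otimes\Lambda(E_1,\dots,E_n,D_1,\dots,D_n).
\end{equation}
Let $\omega_i\in H^2(A)_0$ be the infinitesimal of the deformation which replaces $q_i$ by $(1+\hbar)q_i$.

\begin{theorem}\label{generic} If no $q_i$ is a root of unity then $H^*(A)_0$ is the graded tensor product of the $n$ algebras $k[E_i,\omega_i]/(E_i^2,E_i\omega_i,\omega_i^2)$, and its bracket is zero. If the $q_i$ are multiplicatively independent then this is all of $H^*(A)$, whatever the $\lambda_{ij}$ may be.
\end{theorem}
\noindent\textsc{Proof}. For $m=0$ one has $S_i=\{n+1-i\}$. Every set of points is a staircase, and no two points share a row. So $K'$ is a tensor product of $n$ complexes of dimension five: a column is empty, or its point occurs with or without $\eta_i$ and with or without a mark. The only non-zero boundary takes the unmarked point with $\eta_i$ to the empty column. The homology has Poincar\'e polynomial $(1+T+T^2)^n$ and dimension $3^n$.

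In $\hat A$ the deformation of $q_i$ changes only the relations $z_jy_i=q_iy_iz_j$ for $j\ge i$. Hence the ring homomorphism $H^*(A)\to H^*(\hat A)$ sends $\omega_i$ to $\pm E_i(D_i+\dots+D_n)$. By (\ref{torus}), the $3^n$ products formed by choosing one of $1,E_i,\omega_i$ for each $i$ have independent images. They are therefore a basis of $H^*(A)_0$. The homomorphism is then injective in weight zero, which gives the relations.

The bracket with $E_i$ vanishes in weight zero. Also $[\omega_i,\omega_j]=0$, since all the $q_i$ can be deformed at once. So the bracket vanishes by the Leibniz rule. The last assertion follows from Corollary \ref{det}, because $Q_1\cdots Q_n=\prod q_i^{(n+1-i)m_i}$. $\Box$

\section{Roots of unity}
Suppose now that each $q_i$ is a primitive $N$th root of unity, $N\ge2$, and that $\lambda_{ij}^N=1$. In particular $N\ne0$ in $k$. Put $X_i=x_i^N$, $Y_i=y_i^N$, $W_i=w_i^N$ and $Z_j=z_j^N$. The central monomials of $\hat A$ are those in the $W_i$ and $Z_j$. The element $\hat h_i=X_iY_i$ is a non-zero multiple of $h_{i,0}\cdots h_{i,N-1}$, hence of $Z_i-Z_{i-1}$. It follows that the center of $A$ is $k[X_1,Y_1,\dots,X_n,Y_n]$, as was shown in \cite{LY}.

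Let $\fL^*$ be the algebra of polyvector fields $P$ on the center which are \emph{logarithmic} along $Z_1\cdots Z_n=0$. This means that $\iota_{dZ_j}P$ is divisible by $Z_j$ for every $j$. A $p$-cocycle $f$ of $A$ defines a polyvector field on the center by
$$\Psi(f)(c_1,\dots,c_p)=\sum_{\pi}\operatorname{sgn}(\pi)f(c_{\pi(1)},\dots,c_{\pi(p)}).$$
Up to sign this is the iterated bracket of $f$ with $c_1,\dots,c_p$, so it depends only on the class of $f$. By the Leibniz and Jacobi identities and induction on degree, $\Psi$ carries cup products to wedge products and Gerstenhaber brackets to Schouten brackets, with the usual signs.

\begin{theorem}\label{roots} The image of $\Psi$ is $\fL^*$, and its kernel is the torsion submodule of $H^*(A)$ over the center. The kernel is zero in degrees $0$ and $1$, and in all degrees if $n=1$.
\end{theorem}
\noindent\textsc{Proof}. Here $\hat A$ is a central localization of $A$. Since $A$ has a finite free bimodule resolution, $H^*(\hat A)$ is the corresponding localization of $H^*(A)$. On the center $E_i=NW_i\partial/\partial W_i$ and $D_j=NZ_j\partial/\partial Z_j$. So (\ref{torus}) shows that $H^*(\hat A)$ is torsion free and that $\Psi$ is bijective for $\hat A$. This identifies the kernel. It also shows that $\Psi$ vanishes in all weights outside $NG$.

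Let $m\in NG$. Then $v$ is central, all $Q_j=1$, and $S_i$ consists of the $t\equiv n+1-i$ modulo $N$. When $J=\emptyset$ every drop is congruent to $1$. Writing $k[Z]=k[Z_1,\dots,Z_n]$, we get
$$H_*(\tilde A,\tilde A^\nu)_m=\Lambda(\eta_1,\dots,\eta_n)\otimes k[Z]\,z_1\cdots z_n\,\Lambda(d\log z_1,\dots,d\log z_n).$$
By the form of the boundary of $K'$, the image of $H_*(A,A^\nu)_m$ consists of the elements killed by $\partial/\partial\eta_i\otimes\rho_i$ for all $i\in I$.

We translate this into cohomology by Theorem \ref{duality} with $M=\tilde A$, recalling that Ore localization does not change homology or cohomology with coefficients in a bimodule over the localized algebra. The class dual to $v$ generates the top degree over $k[Z]$, so it is a non-zero scalar multiple of $\eta_1\cdots\eta_n\,dz_1\cdots dz_n$. Since $D_j$ kills the $w_i$, cap product with $D_j$ commutes with $\tau$. On forms it is therefore contraction with $z_j\partial/\partial z_j$, up to sign.

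Cap product with $E_i$ is, up to sign, the connecting homomorphism obtained by tensoring $\cC$ over $k[G]$ with $0\to k\to k[\epsilon]/(\epsilon^2)\to k\to0$. Here $e_i$ acts as $1+\epsilon$ and the other $e_j$ act trivially. Computed on $\cX$ this homomorphism is $\partial/\partial\eta_i\otimes\theta_i$, and $\theta_i=1$ on $K'$. It follows that $H^*(\tilde A)_m$ consists of the sums
$$P=v\sum_{S\subseteq\{1,\dots,n\}}\Big(\prod_{i\in S}E_i\Big)P_S,\qquad P_S\in k[Z]\,\Lambda(D_1,\dots,D_n).$$
Moreover, $P$ comes from $H^*(A)$ exactly when $\iota_{P_S}(dz_1\cdots dz_n)$ restricts to zero on $h_i=0$ for all $S$ and all $i\in I\setminus S$. This restriction vanishes if and only if $h_i$ divides $\iota_{dh_i}P_S$. Now $h_i$ is a simple factor of $\hat h_i$, and $k[Z]\cap h_iR=\hat h_ik[Z]$. So the condition is
\begin{equation}\label{regular}
\hat h_i\ \text{ divides }\ \iota_{d\hat h_i}P_S\quad\text{for all $S$ and all }i\in I\setminus S .
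\end{equation}

The sums $P$ are precisely the logarithmic fields of weight $m$ on the open set with coordinates $W_i^{\pm1},Z_j$. We must show that (\ref{regular}) is the condition for $P$ to be polynomial in the $X_i$ and $Y_i$. Using the $\hat h_i$ as coordinates in place of the $Z_j$ reduces this to one plane at a time. There, if $W=Y$,
$$W\partial_W=Y\partial_Y-X\partial_X,\qquad \partial_{\hat h}=Y^{-1}\partial_X,\qquad W\partial_W\wedge\partial_{\hat h}=\partial_Y\wedge\partial_X .$$
So in positive weight every field is polynomial. In weight zero the only condition is that $\hat h$ divide the coefficient of $\partial_{\hat h}$. The case $W=X^{-1}$, which occurs in negative weight, is symmetric. Hence the image of $\Psi$ is $\fL^*$.

In weights $m\in NG$ the kernel comes from the terms of $K'$ with $J\neq\emptyset$, and these have degree at most $2n-2$. In other weights some $Q_j\ne1$. By Corollary \ref{det}, either the cohomology vanishes or at least two of the $Q_j$ differ from $1$, and then again $K'$ lies in degrees at most $2n-2$. So there is no torsion in $H^0$ or $H^1$. If $n=1$, the weights outside $N\Z$ contribute nothing. The only term with $J\ne\emptyset$ is then a copy of $k$ in weight zero, spanned by the boundary of $\eta_1z_1$. $\Box$

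\medskip
For $n=1$ write $Z_1=1+cXY$. The fields $\partial_X+cY^2\partial_Y$ and $(1+cXY)\partial_Y$ are logarithmic, and their wedge product $Z_1\partial_X\wedge\partial_Y$ generates $\fL^2$. By Cramer's rule they are a basis of $\fL^1$. We therefore have the following.

\begin{corollary} If $q\ne1$ is a root of unity in any field, then $H^*(W_q)$ is the exterior algebra over $k[X,Y]$ on the classes corresponding to $\partial_X+cY^2\partial_Y$ and $(1+cXY)\partial_Y$, with the Schouten bracket. $\Box$
\end{corollary}

Torsion already appears for $n=2$. Take $q_1=q_2=q$, $\lambda_{12}=1$ and $m=(1,-2)$. Then $Q_1=q$, $Q_2=q^{-1}$, and $0$ lies in both $S_1$ and $S_2$. The only frame is $((1,0),(2,0))$. So in this weight $H^2$, $H^3$ and $H^4$ have dimensions $1$, $2$ and $1$. As $m\notin NG$, these are torsion classes for every $N\geq 2$.

Two questions are left open. When some but not all of the $q_i$ equal $1$, or when all do in positive characteristic, Theorem \ref{forms} still applies. But the $\sigma_i$ are then not diagonal, and we have not given a rule like (\ref{rule}) for the homology of $K$. Also, Theorem \ref{main} counts the torsion classes along with the others, but it does not determine their products or brackets.

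\begin{thebibliography}{99}
\bibitem{CLM} W. Chach\'olski, R. Levi and R. Meshulam, \emph{On the topology of complexes of injective words}, arXiv:1908.03394.
\bibitem{GG} M. Gerstenhaber and A. Giaquinto, \emph{On the cohomology of the Weyl algebra, the quantum plane, and the q-Weyl algebra}, arXiv:1208.0346.
\bibitem{Jordan} D. A. Jordan, \emph{A simple localization of the quantized Weyl algebra}, J. Algebra 174 (1995), 267--281.
\bibitem{Kaygun} A. Kaygun, \emph{Birational equivalences and generalized Weyl algebras}, SIGMA 21 (2025), 063.
\bibitem{KN} S. Koenig and H. Nagase, \emph{Hochschild cohomology and stratifying ideals}, J. Pure Appl. Algebra 213 (2009), 886--891.
\bibitem{Lambre} T. Lambre, \emph{Dualit\'e de Van den Bergh et structure de Batalin-Vilkovisky sur les alg\`ebres de Calabi-Yau}, J. Noncommut. Geom. 4 (2010), 441--457.
\bibitem{LLO} S. Launois, S. Lopes and I. Oppong, \emph{Derivations and Hochschild cohomology of quantum nilpotent algebras}, preprint, 2025.
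\bibitem{LY} J. Levitt and M. Yakimov, \emph{Quantized Weyl algebras at roots of unity}, arXiv:1606.02121.
\bibitem{LiuMa} L. Liu and W. Ma, \emph{Batalin-Vilkovisky algebra structures on the Hochschild cohomology of generalized Weyl algebras}, arXiv:2009.05910.
\bibitem{LWW} L. Liu, S. Wang and Q. Wu, \emph{Twisted Calabi-Yau property of Ore extensions}, J. Noncommut. Geom. 8 (2014), 587--609.
\bibitem{Lorenz} M. Lorenz, \emph{On the homology of graded algebras}, Comm. Algebra 20 (1992), 489--507.
\bibitem{Maltsiniotis} G. Maltsiniotis, \emph{Groupes quantiques et structures diff\'erentielles}, C. R. Acad. Sci. Paris S\'er. I 311 (1990), 831--834.
\bibitem{PS} J. H. Przytycki and M. Silvero, \emph{Homotopy type of circle graphs complexes motivated by extreme Khovanov homology}, arXiv:1608.03002.
\bibitem{Richard} L. Richard, \emph{Homologie et cohomologie de Hochschild de certaines alg\`ebres polynomiales classiques et quantiques}, arXiv:math/0207073.
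\bibitem{SSV} A. Solotar, M. Su\'arez-Alvarez and Q. Vivas, \emph{Hochschild homology and cohomology of generalized Weyl algebras: the quantum case}, Ann. Inst. Fourier 63 (2013), 923--956.
\bibitem{Sridharan} R. Sridharan, \emph{Filtered algebras and representations of Lie algebras}, Trans. Amer. Math. Soc. 100 (1961), 530--550.
\bibitem{VdB} M. Van den Bergh, \emph{A relation between Hochschild homology and cohomology for Gorenstein rings}, Proc. Amer. Math. Soc. 126 (1998), 1345--1348; erratum, ibid. 130 (2002), 2809--2810.
\bibitem{Wambst} M. Wambst, \emph{Complexes de Koszul quantiques}, Ann. Inst. Fourier 43 (1993), 1089--1156.
\end{thebibliography}

\end{document}
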